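\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{mathpazo}
\usepackage{booktabs}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\title{A Short Proof of Non-Obvious Manipulability in Matching without and with Contracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a many-to-one matching market in which doctors report their preferences and hospitals have known, substitutable preferences. Arribillaga and Pepa Risma proved that no stable-dominating mechanism is obviously manipulable when there are no contracts, and that doctor-proposing deferred acceptance is not obviously manipulable even when there are. This paper derives both theorems, under the same hypotheses, from one short argument that never runs an algorithm. We find an allocation of the other doctors against which the hospitals would turn down every contract that a given doctor prefers to her truthful outcome, and show that no report gets her past it. Without contracts, the allocation comes from deleting her from a stable allocation. With contracts, it is any allocation that is stable once her preference has been truncated.
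\end{abstract}

\section{Introduction}

In a matching market with contracts, a doctor and a hospital may be able to work together on several different terms. Each doctor signs at most one contract, and a hospital may sign many. When hospitals regard contracts as substitutes, stable allocations exist, and one of them is best for all doctors \citep{hatfield2005}. It is the outcome of the doctor-proposing deferred acceptance mechanism ($DDAM$), which goes back to \citet{gale1962}. A mechanism is stable-dominating if its outcome is always individually rational and at least as good, for every doctor, as some stable allocation. Examples are $DDAM$, its hospital-proposing counterpart ($HDAM$), and the efficiency-adjusted mechanism ($EADAM$) of \citet{kesten2010}.

Substitutability is not enough to make any of these mechanisms strategy-proof for doctors \citep{martinez2004,hatfield2005}. \citet{troyan2020} proposed a weaker requirement: a mechanism is not obviously manipulable (NOM) if no misreport improves an agent's worst possible outcome or her best possible outcome. They proved that stable-dominating mechanisms are NOM in school choice. \citet{ap2025}, henceforth AP, established two theorems for substitutable preferences. Without contracts, every stable-dominating mechanism is NOM. With contracts, $DDAM$ is NOM, although $HDAM$ and the efficient improvements of $DDAM$ are not.\footnote{Statement numbers and descriptions of AP's proofs refer to the arXiv version.}

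AP reach these theorems by three separate arguments. The first shows that NOM passes to Pareto improvements, by proving that an auxiliary profile has a unique stable allocation. The second follows the hospital-proposing algorithm. The third, for $DDAM$, proves an invariant of the doctor-proposing algorithm by induction and then compares two of its runs.

We give one proof of both theorems. Call an allocation of the other doctors a \emph{barrier} for doctor $d$ if, holding it, the hospitals would refuse each contract that $d$ prefers to her truthful outcome. Two short lemmas show that the existence of barriers settles both the worst case and the best case. Each theorem then takes one paragraph, in which a barrier is read off a stable allocation. The theorem without contracts uses only the definitions. The theorem with contracts also uses the doctor-optimality of $DDAM$, and nothing else about that mechanism.

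Two ingredients are borrowed. Letting every other doctor list a single contract is AP's device, and the allocations from which they build such lists in their Theorems 2 and 3 play the role of our barriers. It is also a classical observation that a stable allocation which matches an agent under a truncated preference is stable under her original preference; see \citet{gale1985} and \citet{roth1999} on truncations. The contribution here is to use truncation to produce the barrier, and to replace the analysis of algorithms and of uniqueness by Lemma~\ref{lem:hold}.

Among related papers, \citet{troyan2020} treat responsive preferences by way of Hall's theorem, and \citet{ap2025note} show that, with contracts, $DDAM$ is the only NOM quantile stable mechanism. The closest recent work is \citet{amp2026}, which obtains counterparts of both theorems for many-to-many markets in which a doctor signs at most one contract with each hospital. The other doctors' reports range over a larger domain there, so the many-to-one theorems are not formally special cases.\footnote{I was able to consult the statements of these two counterparts but not their proofs. The comparison of proofs in this paper is therefore with AP only.}

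Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:main} proves the two lemmas and applies them, first without contracts and then with contracts. Section~\ref{sec:final} closes with some remarks on the method.

\section{Preliminaries}\label{sec:prelim}

\subsection{The market and the doctors' reports}

There are finite sets $D$ of doctors, $H$ of hospitals and $\mathbf X$ of contracts. A contract $x$ names one doctor $x_D$ and one hospital $x_H$. For $Y\subseteq\mathbf X$ and $i\in D\cup H$, let $Y_i$ be the set of contracts in $Y$ that name $i$. An \textbf{allocation} is a set of contracts that names each doctor at most once, and $A(Y)$ is the set of allocations contained in $Y$. The market is \textbf{without contracts} if each doctor--hospital pair is named by at most one contract.

A preference $P_d$ of doctor $d$ is a strict linear order on $A(\mathbf X_d)$, which consists of $\varnothing$ and the singletons in $\mathbf X_d$. Its weak version is $R_d$. A contract $x\in\mathbf X_d$ is \textbf{acceptable} to $d$ if $\{x\}\,P_d\,\varnothing$. We write $\mathcal P_d$ for the set of all preferences of $d$, $\mathcal P$ for the set of profiles, and $\mathcal P_{-d}$ for the set of profiles of the doctors other than $d$. A \textbf{mechanism} is a map $\phi:\mathcal P\to A(\mathbf X)$, and $\phi_d(P)$ stands for $\phi(P)_d$.

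\subsection{Stability and Efficiency}

Each hospital $h$ has a fixed strict linear order $\succ_h$ on $A(\mathbf X_h)$. Its choice $C_h(W)$ from $W\subseteq \mathbf X$ is the best element of $A(W_h)$. Because it maximizes an order, this choice is consistent:
\begin{equation}\label{eq:C}\tag{C}
C_h(W)\subseteq V\subseteq W\quad\Longrightarrow\quad C_h(V)=C_h(W).
\end{equation}
We assume throughout that it is also \textbf{substitutable}:
\begin{equation}\label{eq:S}\tag{S}
x\in C_h(W)\ \text{ and }\ x\in V_h\subseteq W\quad\Longrightarrow\quad x\in C_h(V).
\end{equation}

Fix a profile $P$. An allocation $Y$ is \textbf{individually rational} if each of its contracts is acceptable to its doctor and $C_h(Y)=Y_h$ for every $h$. A contract $x\notin Y$ \textbf{blocks} $Y$ if $\{x\}\,P_{x_D}\,Y_{x_D}$ and $x\in C_{x_H}(Y\cup\{x\})$. An individually rational allocation that no contract blocks is \textbf{stable}.

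An allocation $Z$ \textbf{weakly dominates} $Y$ if $Z_d\,R_d\,Y_d$ for every doctor $d$. An individually rational allocation is \textbf{stable-dominating} if it weakly dominates some stable allocation. It is \textbf{efficient} if no other individually rational allocation weakly dominates it. A mechanism has one of these properties if its outcome has it at every profile.

We use one published result, which may also be read as the definition of $DDAM$ and $HDAM$.\footnote{It is stated there for blocking by sets of contracts, which under \eqref{eq:S} gives the same stable allocations.}

\begin{fact}[{\citealp[Theorems 3 and 4]{hatfield2005}}]\label{fact:hm}
At every profile $P$, the allocation $DDAM(P)$ is stable and weakly dominates every stable allocation. The allocation $HDAM(P)$ is stable, and every hospital weakly prefers it to every stable allocation.
\end{fact}

\subsection{Obvious Manipulations}

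A report $P'_d$ is a \textbf{manipulation} of $\phi$ at $P_d$ if $\phi_d(P'_d,P_{-d})\,P_d\,\phi_d(P_d,P_{-d})$ for some $P_{-d}$. The \textbf{option set} of a report $P'_d$ is
\[
O^\phi(P'_d)=\{\phi_d(P'_d,P_{-d}):P_{-d}\in\mathcal P_{-d}\}.
\]
Below, $\min$ and $\max$ are always taken in the true preference $P_d$.

\begin{definition}[\citealp{troyan2020}]
A manipulation $P'_d$ of $\phi$ at $P_d$ is \textbf{obvious} if
\[
\min O^\phi(P'_d)\ P_d\ \min O^\phi(P_d)
\qquad\text{or}\qquad
\max O^\phi(P'_d)\ P_d\ \max O^\phi(P_d).
\]
A mechanism with no obvious manipulation is \textbf{NOM}.
\end{definition}

\section{Main Results}\label{sec:main}

Both theorems concern mechanisms $\phi$ that satisfy the following hypothesis:
\begin{equation}\label{eq:H}\tag{H}
\text{$\phi$ is stable, or $\phi$ is stable-dominating and the market is without contracts.}
\end{equation}

Given a doctor $d$ and an allocation $Y$ with $Y_d=\varnothing$, let $P^Y_{-d}$ be a subprofile in which the acceptable contracts of each doctor $i\neq d$ are exactly those in $Y_i$. The first lemma says that, against this subprofile, $d$ can only win a contract that its hospital would choose when also offered $Y$.

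\begin{lemma}\label{lem:hold}
Assume \eqref{eq:H}. Let $Y$ be an allocation with $Y_d=\varnothing$, and let $P'_d$ be any report. If $\phi_d(P'_d,P^Y_{-d})=\{z\}$, then $z\in C_{z_H}(Y\cup\{z\})$.
\end{lemma}

\begin{proof}
Put $Z=\phi(P'_d,P^Y_{-d})$ and $h=z_H$. Let $S$ be a stable allocation at this profile that $Z$ weakly dominates, taking $S=Z$ if $\phi$ is stable. In both $S$ and $Z$, the doctors other than $d$ sign only contracts of $Y$. By \eqref{eq:H}, the only contract between $d$ and $h$ that $S$ can contain is $z$. So $Z$ and $S_h$ are subsets of $Y\cup\{z\}$.

Take $y\in C_h(Y\cup\{z\})$ with $y\ne z$. Then $y$ is the first choice of its doctor, and $y\in C_h(S\cup\{y\})$ by \eqref{eq:S}. Since $y$ does not block $S$, we have $y\in S$. Since $Z$ weakly dominates $S$, we have $y\in Z$. Therefore
\[
C_h(Y\cup\{z\})\subseteq Z\subseteq Y\cup\{z\},
\]
and \eqref{eq:C} gives $C_h(Y\cup\{z\})=C_h(Z)=Z_h$, which contains $z$.
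\end{proof}

\begin{definition}
Given $\phi$, an allocation $Y$ is a \textbf{barrier} for $d$ at $P$ if $Y_d=\varnothing$, every contract in $Y$ is acceptable to its doctor at $P$, and
\begin{equation}\label{eq:barrier}
z\notin C_{z_H}(Y\cup\{z\})\quad\text{for every $z\in\mathbf X_d$ with }\{z\}\,P_d\,\phi_d(P).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:nom}
Assume \eqref{eq:H}. If every doctor has a barrier at every profile, then $\phi$ is NOM.
\end{lemma}

\begin{proof}
Fix $d$, $P_d$ and $P'_d$. By individual rationality, $d$ never prefers $\varnothing$ to a truthful outcome.

\emph{Worst case.} Choose $P_{-d}$ with $\phi_d(P)=\min O^\phi(P_d)$, and let $Y$ be a barrier for $d$ at $P$. By Lemma~\ref{lem:hold} and \eqref{eq:barrier}, $d$ does not prefer $\phi_d(P'_d,P^Y_{-d})$ to $\phi_d(P)$. Hence $\min O^\phi(P_d)\ R_d\ \min O^\phi(P'_d)$.

\emph{Best case.} At $P=(P_d,P^\varnothing_{-d})$ the other doctors accept nothing, so the barrier for $d$ is $\varnothing$. Thus every contract $z$ that $d$ prefers to $\phi_d(P)$ has $z\notin C_{z_H}(\{z\})$. By \eqref{eq:S}, such a contract belongs to no individually rational allocation at any profile. Hence $\max O^\phi(P_d)\ R_d\ \phi_d(P)\ R_d\ \max O^\phi(P'_d)$.
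\end{proof}

It remains to find barriers.

\subsection{Matching without contracts}

Here a contract that $d$ prefers to her stable assignment names a hospital that does not employ her. Removing her from the allocation therefore does not change that hospital's answer.

\begin{theorem}[AP, Corollary 1]\label{thm:without}
In a market without contracts, every stable-dominating mechanism is NOM.
\end{theorem}

\begin{proof}
Fix $d$ and $P$. Let $S$ be a stable allocation that $\phi(P)$ weakly dominates, and put $Y=S\setminus S_d$. Suppose that $\{z\}\,P_d\,\phi_d(P)$, and put $h=z_H$. Then $\{z\}\,P_d\,S_d$, so $z\notin S$. As $z$ is the only contract between $d$ and $h$, it follows that $Y_h=S_h$. Since $z$ does not block $S$,
\[
z\notin C_h(S\cup\{z\})=C_h(Y\cup\{z\}).
\]
So $Y$ is a barrier, and Lemma~\ref{lem:nom} applies.
\end{proof}

The two theorems from which AP deduce this result are special cases of it.

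\begin{corollary}[AP, Theorems 1 and 2]
In a market without contracts, $HDAM$ is NOM, and so is every individually rational mechanism that weakly dominates a stable mechanism at each profile. This includes $EADAM$.\footnote{$EADAM$ repeatedly deletes certain rejected contracts from the doctors' lists and reruns $DDAM$. Deleting contracts outside a stable allocation leaves it stable, so by Fact~\ref{fact:hm} no rerun hurts any doctor.}
\end{corollary}

\subsection{Matching with contracts}

With contracts, deleting $d$ may fail, because her hospital may be refusing her better terms only while it can have her on the present ones. Instead we let her insist on doing better than her $DDAM$ outcome. Doctor-optimality then leaves her unmatched, and stability supplies the barrier.

\begin{theorem}[AP, Theorem 3]\label{thm:with}
In every market with contracts, $DDAM$ is NOM.
\end{theorem}

\begin{proof}
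Fix $d$ and $P$, and let $U$ be the set of contracts that $d$ prefers to $DDAM_d(P)$. Let $P^*_d$ be a preference whose acceptable contracts are those of $U$, ranked as in $P_d$. Let $Y$ be any stable allocation at $(P^*_d,P_{-d})$.

Suppose that $Y_d\neq\varnothing$. Then $d$'s contract lies in $U$, so it is acceptable under $P_d$, and the contracts ranked above it are the same under $P_d$ and $P^*_d$. Hence $Y$ is stable at $P$ and $Y_d\,P_d\,DDAM_d(P)$, contrary to Fact~\ref{fact:hm}.

So $Y_d=\varnothing$. Each $z\in U$ is acceptable under $P^*_d$ and does not block $Y$, whence $z\notin C_{z_H}(Y\cup\{z\})$. Thus $Y$ is a barrier, and Lemma~\ref{lem:nom} applies.
\end{proof}

For completeness we recall why Theorem~\ref{thm:without} fails with contracts. AP call a manipulation \textbf{very obvious} if its outcome is at least as good as the truthful one for every $P_{-d}$. The market and the reports below are theirs, and no simplification is claimed. They state the second part for efficient improvements of $DDAM$; the form given here is due to \citet[Example 1]{amp2026}.

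\begin{theorem}[AP, Theorem 4]\label{thm:neg}
There is a one-to-one market with contracts in which $HDAM$ and every efficient stable-dominating mechanism have a manipulation that is both obvious and very obvious.
\end{theorem}

\begin{proof}
There is one hospital $h$. Doctor $1$ has contracts $w,x,y$ and doctor $2$ has contract $z$. The hospital's order begins $\{w\},\{x\},\{z\},\{y\},\varnothing$. We describe a doctor's preference by listing her acceptable contracts in order.

For $HDAM$, let $P_1=(x,w)$ and $P'_1=(x)$. Whatever doctor $2$ reports, the hospital's best stable allocation is $\{w\}$ under $P_1$ and $\{x\}$ under $P'_1$. So the misreport is strictly better at every subprofile.

For an efficient stable-dominating $\phi$, let $P_1=(y)$ and $P'_1=(y,x)$. Under $P'_1$, doctor $1$ is matched in every stable allocation, since otherwise $x$ would block. So $\phi$ selects $\{x\}$ or $\{y\}$, and efficiency forces $\{y\}$. Under $P_1$, if $z$ is acceptable to doctor $2$, then $\{z\}$ is the only stable allocation and $\phi$ must select it. The misreport thus always secures doctor $1$'s first choice, whereas the truth can leave her unmatched.
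\end{proof}

AP check that $EADAM$ selects these same outcomes, so it is manipulable in the same way.

\section{Final Remarks}\label{sec:final}

Table~\ref{tab:summary} sets the two constructions beside the arguments they replace.

\begin{table}[ht]
\centering\small
\begin{tabular}{p{3.1cm}p{5.7cm}p{4.3cm}}
\toprule
Result & Steps in AP & Barrier used here\\
\midrule
Stable-dominating mechanisms, without contracts &
Uniqueness of a stable allocation; a run of the hospital-proposing algorithm; comparison with $HDAM$ &
A stable allocation with $d$ deleted\\
\addlinespace
$DDAM$, with contracts &
Induction along the doctor-proposing algorithm; comparison of two runs &
Any stable allocation after truncating $P_d$\\
\bottomrule
\end{tabular}
\caption{\emph{Summary of the proofs.}}\label{tab:summary}
\end{table}

The two failures in Theorem~\ref{thm:neg} occur at different steps of the argument. $HDAM$ satisfies Lemma~\ref{lem:hold} but lacks a barrier, because doctor $2$ cannot make the hospital refuse $x$. An efficient improvement of $DDAM$ inherits the barriers of $DDAM$ but violates the conclusion of Lemma~\ref{lem:hold}: doctor $1$ obtains $y$ against $Y=\{z\}$ although $y\notin C_h(\{y,z\})$.

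The best case does need an argument. Remark 2 of AP dismisses it for all stable-dominating mechanisms, but the manipulation of $HDAM$ above raises the best outcome from $\{w\}$ to $\{x\}$; see also \citet{amp2026}. AP's theorems are unaffected, and Lemma~\ref{lem:nom} does not rely on that remark.

Finally, the proof identifies the worst case. For an allocation $Y$ with $Y_d=\varnothing$, let $m(Y)$ be $d$'s favorite among $\varnothing$ and the sets $\{z\}\subseteq\mathbf X_d$ with $z\in C_{z_H}(Y\cup\{z\})$. Lemma~\ref{lem:hold} gives $m(Y)\,R_d\,\phi_d(P_d,P^Y_{-d})$ for every such $Y$, and a barrier $Y$ at $P$ gives $\phi_d(P)\,R_d\,m(Y)$. So, for every mechanism in Theorems~\ref{thm:without} and~\ref{thm:with},
\[
\min O^\phi(P_d)=\min\{m(Y):Y\in A(\mathbf X),\ Y_d=\varnothing\}.
\]
The right-hand side depends only on $P_d$ and on the hospitals' choices, not on the mechanism.

\end{document}
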